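# A Pointwise Theory of Conditional Mean Embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract.** A conditional mean embedding (CME) is used by evaluating it at an observed point $x$, yet without smoothness assumptions its regularised approximations have been known to converge only in mean square. We prove that for Matérn and other Sobolev kernels they converge at almost every $x$, along the whole regularisation path and for arbitrary conditional distributions. On the line, for smoothness $1/2,3/2,\dots$, this holds for every law of the conditioning variable. It follows from a maximal inequality for kernel ridge regression whose constant does not depend on that law. In $\mathbb R^d$ and on submanifolds it holds for every smoothness and every density. The usual empirical CME is therefore strongly pointwise consistent, even with a data-driven regularisation parameter. For the Gaussian kernel the picture is different. We construct a law on a smooth plane curve for which the Gaussian CME diverges almost everywhere, while the half-integer Matérn CMEs converge. This example also disproves an almost-everywhere assertion of Klebanov, Schuster and Sullivan.

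**Keywords:** conditional mean embedding, kernel ridge regression, almost everywhere convergence, maximal inequality, Matérn kernel.

**Mathematics Subject Classification:** 46E22, 62G08, 62G20, 42B25.

## 1 Introduction

The conditional mean embedding represents the law of $Y$ given $X=x$ by the element $\mu_{Y|X=x}=\mathbb E[\psi(Y)\mid X=x]$ of a reproducing kernel Hilbert space (RKHS) $\mathcal G$ (Song et al., 2009). Its appeal is that it can be computed from covariance operators. Klebanov, Schuster and Sullivan (2020) established an exact formula of this kind when the relevant conditional expectations lie in the RKHS $\mathcal H$ of $X$. In practice one uses the centred or uncentred regularised formula

$$
\mu_\lambda(x)=\mu_Y+C_{YX}(C_X+\lambda)^{-1}(\varphi(x)-\mu_X),\qquad
{}^u\mu_\lambda(x)={}^uC_{YX}({}^uC_X+\lambda)^{-1}\varphi(x),
\tag{1.1}
$$

with the operators estimated from data. In an inference problem $x$ is the observation, and (1.1) is evaluated at that one point. The formula therefore performs conditioning only if

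$$
\mu_\lambda(x)\xrightarrow[\lambda\to0]{}\mu_{Y|X=x}\qquad\text{for }\mathbb P_X\text{-a.e. }x.
\tag{1.2}
$$

Mean-square convergence holds for all laws when the kernel is universal (Park and Muandet, 2020; Klebanov, Sprungk and Sullivan, 2021), but it does not imply (1.2). Uniform convergence is known when $x\mapsto\mu_{Y|X=x}$ belongs to an interpolation space that embeds into $L^\infty$ (Fischer and Steinwart, 2020; Talwai et al., 2022; Li et al., 2022). It is also known for smoothing splines with a regular design density and a smooth target (Eggermont and LaRiccia, 2006).

For local averaging rules, almost everywhere convergence needs no such assumptions (Devroye, 1981; Greblicki et al., 1984). For least-squares spline projections it was proved by Passenbrunner and Shadrin (2014), with respect to Lebesgue measure. We know of no corresponding theorem for kernel ridge regression.

Klebanov, Schuster and Sullivan (2020, Theorem 4.4) do assert almost everywhere convergence, for a finite-rank version of (1.1) and every characteristic kernel. However, their Lemma A.11 treats uncorrelated Karhunen–Loève coefficients as martingale differences, and orthogonal series can diverge almost everywhere (see Kashin and Saakyan, 1989). We show that the answer depends on the kernel.

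1. **Every law on the line.** For Matérn kernels of smoothness $1/2,3/2,5/2,\dots$ on $\mathbb R$, we prove
$$
\int\sup_{0<\lambda\le1}\|\mu_\lambda(x)\|_{\mathcal G}^2\,\mathrm d\mathbb P_X(x)\le C\,\mathbb E\|\psi(Y)\|_{\mathcal G}^2,
$$
where $C$ depends only on the kernel. Hence (1.2) holds for every joint law with $\mathbb E\|\psi(Y)\|_{\mathcal G}^2<\infty$. The same is true on smooth graphs over the line (Theorems 4.2 and 4.4).

2. **Every density in every dimension.** For every Sobolev kernel on $\mathbb R^d$, (1.2) holds whenever $X$ has a density, on $\mathbb R^d$ or on a submanifold. No bounds or continuity are required of the density, and the conditional law of $Y$ is arbitrary (Theorem 4.4).

3. **Failure for smooth kernels.** For the Gaussian kernel, and for every smooth stationary kernel with positive spectral density, there is a law on a smooth plane curve for which (1.1) is unbounded at almost every point. So is the finite-rank formula. The response is binary and its conditional probability is continuous (Theorem 5.1).

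4. **Empirical CMEs.** Both the convergence and the divergence carry over, almost surely, to the usual estimator (Theorem 6.2).

**Remark 1.1.** For the exponential kernel on the line, ridge regression is a sub-Markovian resolvent and the maximal inequality is classical (Stein, 1970). Smoother Matérn kernels have no such positivity. They extrapolate, so the ridge operators are not even bounded on $L^\infty$ uniformly in the law. We instead adapt the "Bellman function with a parameter" of Nazarov et al. (2002) and Culiuc and Treil (2019), which was developed for matrix-weighted martingales.

**Remark 1.2.** We do not prove (1.2) for every singular law in dimension $d\ge2$. Such laws are covered under Assumption A or C below, and at the regular points of Definition 3.1.

Sections 2 and 3 fix notation and assumptions. Section 4 treats Sobolev kernels, Section 5 smooth kernels, and Section 6 empirical estimates. Section 7 lists open questions, and Appendix A contains three auxiliary lemmas.

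## 2 Setup and Notation

**Assumption 2.1.** The following hold throughout.

(a) $X$ takes values in $\mathbb R^d$ and has law $\rho$, and $Y$ takes values in a Borel space $\mathcal Y$.

(b) $k$ is a bounded continuous kernel on $\mathbb R^d$, with RKHS $\mathcal H$ and feature map $\varphi(x)=k(x,\cdot)$.

(c) $\mathcal G$ is a separable RKHS on $\mathcal Y$ with measurable feature map $\psi$, and $\mathbb E\|\psi(Y)\|_{\mathcal G}^2<\infty$.

The means of $\varphi(X)$ and $\psi(Y)$ are $\mu_X$ and $\mu_Y$. Their centred covariance operators are $C_X$ and $C_{YX}$, and the uncentred ones are ${}^uC_X$ and ${}^uC_{YX}$. List the positive eigenvalues $\sigma_1\ge\sigma_2\ge\cdots$ of $C_X$, with orthonormal eigenvectors $h_i$. The finite-rank CME is

$$
\mu^{(n)}(x)=\mu_Y+\sum_{i\le n}\sigma_i^{-1}\langle h_i,\varphi(x)-\mu_X\rangle_{\mathcal H}\,C_{YX}h_i .
$$

Let $n(\lambda)$ be the number of eigenvalues exceeding $\lambda$, and put $\lambda_j=2^{-j}$. Norms and inner products without a subscript are those of $L^2(\rho)$.

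For $f\in L^2(\rho)$, let $A_\lambda f\in\mathcal H$ minimise $\|f-g\|^2+\lambda\|g\|_{\mathcal H}^2$. Let $A^c_\lambda f=g+b$, where $(g,b)\in\mathcal H\times\mathbb R$ minimises $\|f-g-b\|^2+\lambda\|g\|^2_{\mathcal H}$. Write $T$ for the integral operator of $k$ on $L^2(\rho)$ and $\Pi$ for the projection onto constants, and set $T^c=(I-\Pi)T(I-\Pi)$. Then

$$
A_\lambda=T(T+\lambda)^{-1},\qquad A^c_\lambda=\Pi+T^c(T^c+\lambda)^{-1}.
$$

We also put $S_\lambda=\Pi+\mathbf 1_{(\lambda,\infty)}(T^c)$. For $g\in\mathcal G$ and $f_g(x)=\mathbb E[g(Y)\mid X=x]$, the normal equations give

$$
\langle{}^u\mu_\lambda(x),g\rangle_{\mathcal G}=A_\lambda f_g(x),\quad
\langle\mu_\lambda(x),g\rangle_{\mathcal G}=A^c_\lambda f_g(x),\quad
\langle\mu^{(n(\lambda))}(x),g\rangle_{\mathcal G}=S_\lambda f_g(x).
\tag{2.1}
$$

Thus the CME is ridge regression in each coordinate (Grünewälder et al., 2012). We will use

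$$
\|f-A_\lambda f\|^2+\lambda\|A_\lambda f\|_{\mathcal H}^2=\langle(I-A_\lambda)f,f\rangle,
\tag{2.2}
$$

and, for $h\in\mathcal H$,

$$
\|h-A_\lambda h\|^2\le\lambda\|h\|_{\mathcal H}^2,\qquad\|h-A^c_\lambda h\|^2\le\lambda\|h\|^2_{\mathcal H}.
\tag{2.3}
$$

Balls $B(x,r)$ are open. Constants $C$ may change from line to line and never depend on $\rho$, $f$ or $\lambda$ unless stated.

## 3 The Assumptions for Pointwise Conditioning

**Assumption S.** $\mathcal H=H^s(\mathbb R^d)$ with an equivalent norm, where $\nu:=s-d/2>0$.

This holds for the Matérn kernel of smoothness $\nu$ with any length scale, and for Wendland kernels (Wendland, 2005). It implies that $\mathcal H$ is dense in $L^2(\rho)$. We combine it with one of the following.

**Assumption A.** $\nu\in\{1/2,3/2,\dots\}$, and either $d=1$ or $\rho$ is carried by the graph of some $\gamma\in C_c^\infty(\mathbb R;\mathbb R^{d-1})$.

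**Assumption B.** $\rho$ is the sum of an absolutely continuous measure and a discrete measure.

**Assumption C.** $\rho$ has a density with respect to surface measure on an embedded $C^\infty$ submanifold of $\mathbb R^d$.

For $d=1$, Assumption A places no restriction on $\rho$. Assumptions B and C will be used through a local condition. Let $\mathcal P$ denote the polynomials of degree less than $s$.

**Definition 3.1.** A point $x\in\operatorname{supp}\rho$ is *regular* if there is $c\in(0,1]$ with the following property. For every $r\le c$ and $P\in\mathcal P$ there is $Q\in\mathcal P$, equal to $P$ $\rho$-a.e. on $B(x,2r)$, such that

$$
c\,\rho(B(x,8r))\sup_{B(x,2r)}Q^2\le\int_{B(x,r)}P^2\,\mathrm d\rho.
\tag{3.1}
$$

**Lemma 3.2.** Suppose that, in an open set $O$, $\rho$ is carried by an affine subspace $\Lambda$ of dimension $a\in\{1,\dots,d\}$. Then almost every point of $O$ is regular, with respect to the part of $\rho$ that is absolutely continuous on $\Lambda$.

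**Proof.** By Lebesgue's differentiation theorem, at almost every such point $x$ there is $p>0$ with $|\rho-p\operatorname{vol}_\Lambda|(B(x,r))=o(r^a)$. Let $Q$ be the composition of $P$ with the orthogonal projection onto $\Lambda$. By the equivalence of norms on polynomials,

$$
\int_{B(x,r)}P^2\,\mathrm d\rho\ge(c'p-o(1))\,r^a\sup_{B(x,2r)}Q^2,
$$

where $c'>0$ and the $o(1)$ term do not depend on $P$. Since $\rho(B(x,8r))=O(r^a)$, (3.1) follows. ∎

**Remark 3.3.** In any orthogonal coordinates $(u,v)$, a *shear* $(u,v)\mapsto(u,v-\gamma(u))$ with $\gamma\in C_c^\infty$ preserves $H^s(\mathbb R^d)$. Transporting the kernel by a shear therefore preserves Assumption S. Moreover, the restriction of such a kernel to a line has RKHS $H^{\nu+1/2}(\mathbb R)$ with an equivalent norm, by the trace theorem. See Triebel (1983) for both facts.

## 4 Theory for Sobolev Kernels

The first result is the source of both maximal inequalities. It applies when ridge regression is locally of bounded rank, up to errors controlled by the penalty.

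**Proposition 4.1.** Let $L\in\mathbb N$. For $j\ge j_0$, let $\mathcal V_j$ be a Hilbert space of Borel functions with squared norm $e_j$, mapped continuously into $L^2(\rho)$. Assume that $\mathcal V_j\subseteq\mathcal V_{j+1}$ and $e_{j+1}\le e_j/2$ on $\mathcal V_j$. Let $g_j$ minimise $\|f-g\|^2+e_j(g)$ over $\mathcal V_j$. Then

$$
\sum_je_j(g_j)\le2\|f\|^2 .
\tag{4.1}
$$

Suppose further that for each $j$ there are countably many Borel weights $w_n\colon\mathbb R^d\to[0,1]$ and subspaces $U_n\subseteq L^2(w_n\rho)$ of dimension at most $L$ with the following properties, where $\|\cdot\|_n$ is the norm of $L^2(w_n\rho)$.

(a) Every $g\in\mathcal V_j$ satisfies $\sum_n\inf_{u\in U_n}\|g-u\|_n^2\le L\,e_j(g)$.

(b) For any $u_n\in U_n$, finitely many of them nonzero, there is $v\in\mathcal V_j$ with $v=\sum_nw_nu_n$ $\rho$-a.e. and $e_j(v)\le L\sum_n\|u_n\|_n^2$.

Then, with $G_j=\bigcup_n\{w_n=1\}$ and a constant $C_L$ depending only on $L$,

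$$
\Big\|\sup_j\mathbf 1_{G_j}|g_j|\Big\|\le C_L\|f\|.
$$

**Proof.** It suffices to bound $\sum_j\int_{E_j}g_j^2\,\mathrm d\rho$ for finitely many disjoint Borel sets $E_j\subseteq G_j$, the remaining $E_j$ being empty.

*Step 1: reweighting.* For $z\in[0,2]$ put $F_j=\bigcup_{i\ge j}E_i$ and $W_j=1+z\mathbf 1_{F_j}$. Define

$$
\Phi_j=\max_{g\in\mathcal V_j}\Big(2\langle f,g\rangle-\int W_jg^2\,\mathrm d\rho-e_j(g)\Big)\in[0,\|f\|^2],
$$

and let $g_j^z$ be the maximiser. Thus $g^0_j=g_j$. Using $g_j^z$ as a competitor at level $j+1$ gives

$$
\Phi_{j+1}\ge\Phi_j+z\int_{E_j}(g_j^z)^2\,\mathrm d\rho+\tfrac12e_j(g^z_j).
$$

Summing over $j$,

$$
\sum_j\Big(z\int_{E_j}(g_j^z)^2\,\mathrm d\rho+\tfrac12e_j(g_j^z)\Big)\le\|f\|^2.
\tag{4.2}
$$

For $z=0$ this is (4.1). For $z\ge1$ it is the bound we want, but for the reweighted solutions. It remains to extrapolate to $z=0$.

*Step 2: local least squares.* Fix $j$ and $z$, and write $g=g_j^z$. Define $r_n^z\in U_n$ by

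$$
\langle W_jr_n^z-f,u\rangle_n=0\qquad\text{for all }u\in U_n.
$$

Let $p_n$ be the orthogonal projection of $g$ onto $U_n$ in $L^2(W_jw_n\rho)$. Since $1\le W_j\le3$, (a) gives $\sum_n\|g-p_n\|_n^2\le3L\,e_j(g)$.

Apply (b) to $u_n=p_n-r_n^z$, with $n$ in an arbitrary finite set. The Euler–Lagrange equation for $g$ yields

$$
\sum_n\|u_n\|_n^2\le\sum_n\langle W_ju_n,u_n\rangle_n=\langle W_jg-f,v\rangle=-e_j(g,v)\le\Big(L\,e_j(g)\sum_n\|u_n\|_n^2\Big)^{1/2}.
$$

Hence $\sum_n\|u_n\|_n^2\le L\,e_j(g)$, and so

$$
\sum_n\|g_j^z-r_n^z\|_n^2\le8L\,e_j(g_j^z).
\tag{4.3}
$$

*Step 3: extrapolation.* Let $R$ be the compression to $U_n$ of multiplication by $\mathbf 1_{F_j}$. Then $0\le R\le I$ and $r_n^z=(I+zR)^{-1}r_n^0$. By Cramer's rule, $\det(I+zR)\,r_n^z$ is a polynomial in $z$ of degree less than $L$. Also $1\le\det(I+zR)\le3^L$. Lagrange interpolation at the nodes $z_i=1+i/L$ therefore gives

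$$
|r_n^0|^2\le C_L\sum_{i=1}^L|r_n^{z_i}|^2\qquad w_n\rho\text{-a.e.}
$$

Split $E_j$ into disjoint pieces contained in the sets $\{w_n=1\}$. Integrate the last inequality over the $n$th piece, sum over $n$, and use (4.3) at $0,z_1,\dots,z_L$. This gives

$$
\int_{E_j}g_j^2\,\mathrm d\rho\le C_L\Big(e_j(g_j)+\sum_{i=1}^L\Big[\int_{E_j}(g_j^{z_i})^2\,\mathrm d\rho+e_j(g_j^{z_i})\Big]\Big).
$$

By (4.2), the sum of the right-hand side over $j$ is at most $C_L\|f\|^2$. ∎

For an arbitrary law on the line there is no natural bandwidth, and $\rho$ may be far from doubling. We apply Proposition 4.1 to two auxiliary problems, in which the line is cut at points chosen from $\rho$. We then show that the cuts have little effect at a suitable distance.

Fix $m\in\mathbb N$. For an interval $I$ put $\|g\|_I^2=\int_I(g^2+(g^{(m)})^2)\,\mathrm dx$. Let $H_0^m(I)$ be the functions in $H^m(\mathbb R)$ supported in $\overline I$. Write $tD$ for the interval concentric with $D$ of length $t|D|$. A compact interval $D$ is **$\lambda$-heavy** if

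$$
|D|\ge1\qquad\text{or}\qquad\rho(\tfrac14D)\,|D|^{2m-1}\ge\lambda.
$$

Stopping rules based on this quantity go back to Birman and Solomyak (1967).

**Theorem 4.2 (Maximal inequality on the line).** Let $\mathcal H=H^m(\mathbb R)$ with an equivalent norm. There is a constant $C$, depending only on the kernel, such that for every probability measure $\rho$ on $\mathbb R$ and every $f\in L^2(\rho)$,

$$
\Big\|\sup_{j\ge0}|A_{\lambda_j}f|\Big\|\le C\|f\|.
$$

**Proof.** *Step 1: nested cuts.* We construct increasing, locally finite sets of cut points. At each level, consecutive cuts are alternately red and blue. The interval between two consecutive cuts is a *block*. Every block of level $j$ will contain $2m$ intervals that are $\lambda_j$-heavy and have disjoint interiors. We start at level $-1$ with the cuts $2m\mathbb Z$.

Let $[a,b]$ be a block of level $j-1$, and put $t_0=a$. As long as possible, let $t_{i+1}\le b$ be the least point such that $[t_i,t_{i+1}]$ contains a $\lambda_j$-heavy interval. The least point exists because heavy intervals have length bounded below and a limit of heavy intervals is heavy. The process stops at some $t_n$. We have $n\ge2m$, since $\lambda_{j-1}$-heavy intervals are $\lambda_j$-heavy.

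Call the intervals $[t_i,t_{i+1}]$ and $[t_n,b]$ *elementary*. The interior of an elementary interval contains no $\lambda_j$-heavy interval.

Let $p$ be the largest odd integer with $2mp\le n$. Then $n\le6mp$. We can therefore arrange the first $n$ elementary intervals into $p$ consecutive groups, each with between $2m$ and $6m$ members. Attach $[t_n,b]$ to the last group. These groups are the blocks of level $j$. Since $p$ is odd, the new cuts can be coloured alternately without changing the old colours.

A red *cell* is a half-open interval between consecutive red cuts, and blue cells are defined likewise. The cells of each colour form nested partitions of $\mathbb R$. A cell consists of two blocks, and so of at most $12m+2$ elementary intervals.

In each block choose a point with $m$ of its $2m$ heavy intervals on either side. The *core* of a cell is the closed interval between the two points chosen in its blocks. At each level, the red and blue cores together cover $\mathbb R$.

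*Step 2: the decoupled problems.* Fix a colour. Let $\mathcal V_j$ consist of the functions that belong to $H^m(I)$ on every cell $I$ of level $j$ and for which

$$
e_j(g)=\lambda_j\sum_I\|g\|_I^2
$$

is finite. These spaces satisfy the first set of hypotheses of Proposition 4.1. Let $g_j$ be the corresponding minimisers.

On a cell $I$, consider the functions whose derivatives of orders $0,\dots,m-1$ vanish at the endpoints of all its elementary intervals. They form a subspace of $H^m(I)$ of codimension at most $m(12m+3)$. By Lemma A.2, they satisfy

$$
\int_Ig^2\,\mathrm d\rho\le C_0\lambda_j\|g\|_I^2,
\tag{4.4}
$$

where $C_0\ge1$ depends only on $m$.

Let $U_I$ be the spectral subspace for $(C_0,\infty)$ of the form $\int_Ig^2\,\mathrm d\rho$ relative to $\lambda_j\|g\|_I^2$. By the min–max principle, $\dim U_I\le m(12m+3)$. The inequality (4.4) holds on the orthogonal complement of $U_I$, and the reverse inequality holds on $U_I$. These two facts give (a) and (b) with the weights $\mathbf 1_I$. Proposition 4.1 now yields

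$$
\Big\|\sup_j|g_j|\Big\|\le C\|f\|,\qquad\sum_je_j(g_j)\le2\|f\|^2.
\tag{4.5}
$$

*Step 3: comparison on the cores.* Put $a_j=A_{\lambda_j}f$. For a cell $I$ of level $j$, let

$$
\beta_I=\sup\{\langle a_j,v\rangle_{\mathcal H}:v\in H_0^m(I),\ \|v\|_I\le1\}.
$$

Functions $v_I\in H_0^m(I)$ on different cells satisfy $\|\sum v_I\|_{\mathcal H}^2\le C\sum\|v_I\|_I^2$. By duality, $\sum_I\beta_I^2\le C\|a_j\|_{\mathcal H}^2$.

Set $h=a_j-g_j$ on $I$, and $\varepsilon_I=\beta_I+\|a_j\|_I+\|g_j\|_I$. Then $\|h\|_I\le\varepsilon_I$. Subtracting the Euler–Lagrange equations of $a_j$ and $g_j$ gives

$$
\Big|\int hv\,\mathrm d\rho\Big|\le\lambda_j\varepsilon_I\|v\|_I\qquad\text{for all }v\in H_0^m(I).
$$

Lemma A.3 therefore bounds the integral of $h^2$ over the core of $I$ by $C\lambda_j\varepsilon_I^2$. Summing over cells and levels, and applying (4.1) to both families,

$$
\sum_j\sum_I\int_{\operatorname{core}(I)}|a_j-g_j|^2\,\mathrm d\rho\le C\sum_j\big(\lambda_j\|a_j\|^2_{\mathcal H}+e_j(g_j)\big)\le C\|f\|^2.
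$$

At every level, each point lies in a core of one of the two colours. Together with (4.5) for both colours, this proves the theorem. ∎

At regular points no auxiliary problem is needed, and the dimension and smoothness are arbitrary.

**Theorem 4.3 (Maximal inequality at regular points).** Under Assumption S, the regular points are covered by countably many Borel sets $G$, each of which admits $j_0$ and $C_G$ such that

$$
\Big\|\mathbf 1_G\sup_{j\ge j_0}|A_{\lambda_j}f|\Big\|\le C_G\|f\|\qquad\text{for all }f\in L^2(\rho).
$$

**Proof.** Let $|g|_{s,B}$ be the Sobolev seminorm on a ball $B$, taken in the Sobolev–Slobodeckij sense if $s\notin\mathbb N$. If $B$ has radius $r\le1$, then

$$
\inf_{P\in\mathcal P}\sup_B|g-P|\le Cr^\nu|g|_{s,B},\qquad\|wQ\|_{\mathcal H}\le Cr^{-\nu}\sup_B|Q|.
\tag{4.6}
$$

Here $Q\in\mathcal P$, and $w$ is a fixed bump function rescaled to $B$. Both bounds follow by scaling from the unit ball, where the first is the Sobolev embedding combined with polynomial approximation (Dupont and Scott, 1980).

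If balls $B_n$ have bounded overlap and $\operatorname{supp}v_n\subseteq B_n$, then also

$$
\sum_n|g|^2_{s,B_n}\le C\|g\|^2_{\mathcal H},\qquad\Big\|\sum_nv_n\Big\|^2_{\mathcal H}\le C\sum_n\|v_n\|^2_{\mathcal H}.
\tag{4.7}
$$

For the second bound, note that at each point, or pair of points, in the integral defining the norm only boundedly many summands are nonzero.

Fix a rational $c\in(0,1]$ and $j_0\in\mathbb N$. Let $G'$ be the set of points that are regular with constant $c$ and satisfy $c^{2\nu}\rho(B(x,c))>\lambda_{j_0}$. These countably many sets cover the regular points. For $j\ge j_0$ define

$$
\delta(x)=\sup\{r>0:r^{2\nu}\rho(B(x,r))\le\lambda_j\}.
$$

This function is positive and $1$-Lipschitz, and it is at most $c$ on $G'$. Moreover,

$$
\delta(x)^{2\nu}\rho(B(x,\delta(x)))\le\lambda_j<(2\delta(x))^{2\nu}\rho(B(x,2\delta(x))).
\tag{4.8}
$$

Choose a maximal family of points $x_n\in G'$ for which the balls $B(x_n,\delta(x_n)/20)$ are disjoint. Put $r_n=\delta(x_n)/4$. By maximality and the Lipschitz property, the balls $B(x_n,r_n)$ cover $G'$. The balls $B_n=B(x_n,2r_n)$ have bounded overlap, because those containing a given point $y$ all have radius comparable to $\delta(y)$.

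Take $\mathcal V_j=\mathcal H$ and $e_j=\lambda_j\|\cdot\|_{\mathcal H}^2$. Let $w_n$ be a rescaled bump, supported in $B_n$ and equal to $1$ on $B(x_n,r_n)$. Let $U_n$ be the image of $\mathcal P$ in $L^2(w_n\rho)$.

Condition (a) follows from the first inequalities in (4.6), (4.7) and (4.8). For (b), given $P_n\in\mathcal P$, take $Q_n$ from Definition 3.1 and put $v=\sum_nw_nQ_n$. By (4.6), (4.8) and (3.1),

$$
\lambda_j\|w_nQ_n\|^2_{\mathcal H}\le C\rho(B(x_n,8r_n))\sup_{B_n}Q_n^2\le\frac Cc\int w_nP_n^2\,\mathrm d\rho,
$$

and (4.7) completes (b). Proposition 4.1 gives the claim with $G=\bigcap_{j\ge j_0}G_j\supseteq G'$. ∎

We can now prove the main result.

**Theorem 4.4 (Pointwise CME).** Let Assumptions 2.1 and S hold, together with one of Assumptions A, B and C. Then, for $\rho$-a.e. $x$,

$$
\lim_{\lambda\to0}\mu_\lambda(x)=\lim_{\lambda\to0}{}^u\mu_\lambda(x)=\lim_{j\to\infty}\mu^{(n(\lambda_j))}(x)=\mu_{Y|X=x}\qquad\text{in }\mathcal G.
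\tag{4.9}
$$

Under Assumption A we also have, with $C$ depending only on $k$ and $\gamma$,

$$
\int\sup_{0<\lambda\le1}\big(\|\mu_\lambda(x)\|_{\mathcal G}^2+\|{}^u\mu_\lambda(x)\|_{\mathcal G}^2\big)\,\mathrm d\rho(x)\le C\,\mathbb E\|\psi(Y)\|_{\mathcal G}^2.
$$

Under Assumptions 2.1 and S alone, (4.9) holds at every atom and at $\rho$-almost every regular point.

**Proof.** Lemma A.1 converts a maximal inequality on a set $G$ into (4.9) almost everywhere on $G$. With Theorem 4.3 this settles regular points. At an atom, (4.9) follows from convergence in $L^2(\rho;\mathcal G)$, which holds by the spectral theorem.

Under Assumption B, almost every point is an atom or is regular, by Lemma 3.2.

Under Assumption C, the manifold is covered by countably many open sets, in each of which a shear maps it into an affine subspace. Apply Remark 3.3 and Lemma 3.2 in each of them.

Under Assumption A, Remark 3.3 reduces the problem to $d=1$ and $\mathcal H=H^m(\mathbb R)$ with $m=\nu+\frac12$. Indeed, on the support of $\rho$ all three formulas depend only on the restriction of $k$ to that support. Theorem 4.2 and Lemma A.1 then give both claims. ∎

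## 5 Theory for Smooth Kernels

The constants above depend on the number of polynomials that the kernel reproduces locally. We now show that the conclusion can fail when this number is infinite.

**Assumption G.** $d\ge2$ and $k(x,x')=\int e^{i\xi\cdot(x-x')}p(\xi)\,\mathrm d\xi$, where $p$ is an even, positive density with all moments finite.

Gaussian and inverse multiquadric kernels satisfy this assumption. It implies that $\mathcal H\subseteq C^\infty$ and $\sup|\partial^\alpha g|\le C_\alpha\|g\|_{\mathcal H}$. It also implies that finitely many derivatives of $g\in\mathcal H$ at finitely many points can be prescribed freely, since a nontrivial exponential polynomial cannot vanish almost everywhere. The restriction of $k$ to a coordinate plane again satisfies Assumption G, so we take $d=2$ in the proofs.

**Theorem 5.1 (Divergence almost everywhere).** Let Assumption G hold, let $\mathcal Y=\{0,1\}$, and let $\psi(0)$ and $\psi(1)$ be linearly independent. There is a law of $(X,Y)$ with the following properties.

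(i) $\rho$ is carried by the graph of some $\gamma\in C_c^\infty(\mathbb R;\mathbb R^{d-1})$.

(ii) $f(x)=\mathbb P(Y=1\mid X=x)$ is continuous on $\operatorname{supp}\rho$, with values in $[\frac14,\frac34]$.

(iii) For $\rho$-a.e. $x$, and every positive sequence $t_J\to0$ with $\inf_Jt_{J+1}/t_J>0$,

$$
\sup_J\|\mu_{t_J}(x)\|_{\mathcal G}=\sup_J\|{}^u\mu_{t_J}(x)\|_{\mathcal G}=\sup_n\|\mu^{(n)}(x)\|_{\mathcal G}=\infty.
$$

By Theorem 4.4, every half-integer Matérn CME converges almost everywhere for this same law.

The construction has two ingredients. On a small cluster of points, a smooth kernel acts like polynomial least squares; this is the familiar flat limit (see Barthelmé and Usevich, 2021). The cluster can be designed so that these polynomial fits reproduce the logarithmic growth of the Hilbert matrix, which also underlies Menshov's divergent orthogonal series.

For integers $K\ge1$ and $N\ge2$, and for $\alpha\in\mathbb N_0^2$ and $1\le l\le N$, put

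$$
|\alpha|_*=\alpha_1+\Big(K+\frac1N\Big)\alpha_2,\qquad n_0=K(N-1),\qquad\tau_l=n_0+\frac{l-1/2}N.
$$

Let $W_l=\operatorname{span}\{z^\alpha:|\alpha|_*<\tau_l\}$. No exponent $|\alpha|_*$ equals $\tau_l$.

**Lemma 5.2.** Given $K\in\mathbb N$ and $M,\delta>0$, there exist

- an integer $N\ge2$,
- a probability measure $\sigma$ with finite support $\Sigma\subset\mathbb R^2$, whose points have distinct first coordinates,
- a nonempty set $\Sigma_0\subseteq\Sigma$, and a function $u\colon\Sigma\to[-1,1]$ that vanishes off $\Sigma_0$ and has $\int u\,\mathrm d\sigma=0$,

such that the orthogonal projections $P_l$ of $L^2(\sigma)$ onto $W_l$ satisfy

$$
\sigma\big\{z\in\Sigma_0:\max_l|P_lu(z)|>M\big\}\ge(1-\delta)\,\sigma(\Sigma_0).
$$

**Proof.** Let $\mathsf T_N$ be the Chebyshev polynomial, with zeros $a_i=\cos\theta_i$, where $\theta_i=(i-\frac12)\pi/N$. Write $t=\mathsf T_K(z_1)$. Define

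$$
Z=\{(z_1,r):\mathsf T_K(z_1)=a_i\text{ for integers }1\le r<i\le N\},
$$

$$
\omega_b(z)=\prod_{i=b+2}^N(t-a_i)\prod_{r=1}^b(z_2-r),\qquad0\le b<N.
$$

Each $\omega_b$ vanishes on $Z$.

Give $z_1$ degree $1$ and $z_2$ degree $K$, and let $W_0$ be the polynomials of degree less than $n_0$. Then $W_l$ is spanned by $W_0$ and the monomials $z_1^{n_0-Kb}z_2^b$ with $b<l$. Modulo $W_0$, $\omega_b$ is a nonzero multiple of the $b$th such monomial.

No nonzero element of $W_0$ vanishes on $Z$. Indeed, the row $z_2=r$ of $Z$ has $K(N-r)$ points, so such an element is successively divisible by $z_2-1,\dots,z_2-(N-1)$, which its degree forbids. Consequently,

$$
\{P\in W_l:P|_Z=0\}=\operatorname{span}\{\omega_0,\dots,\omega_{l-1}\}.
$$

On the axis $z_2=0$, these $\omega_b$ form a basis of $\operatorname{span}\{L_1(t),\dots,L_l(t)\}$. Here

$$
L_i(t)=\frac{\mathsf T_N(t)}{\mathsf T_N'(a_i)(t-a_i)}
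$$

are the Lagrange polynomials for the nodes $a_i$.

Let $\Sigma_0$ consist of the points $(\cos\frac{l\pi}{NK},0)$ for $0\le l\le N$. At these points $t$ takes the values $t_l=\cos(l\pi/N)$. Let $\sigma_0$ give each of them mass $1/N$, halved for $l=0$ and $l=N$. This quadrature rule integrates polynomials in $t$ of degree less than $2N$ exactly against the Chebyshev weight. The $L_i$ are therefore orthogonal in $L^2(\sigma_0)$.

Put $u=\mathsf T_{N-1}(t)$ on $\Sigma_0$ and $u=0$ on $Z$. Then $\int u\,\mathrm d\sigma_0=0$. Let $\sigma=\beta\sigma_0+(1-\beta)\sigma_Z$, where $\sigma_Z$ is uniform on $Z$. As $\beta\to0$, least squares over $W_l$ converges to least squares on $\Sigma_0$ under the constraint $P|_Z=0$. Hence, on $\Sigma_0$,

$$
P_lu\longrightarrow\sum_{i\le l}\mathsf T_{N-1}(a_i)L_i(t)=\frac{\mathsf T_N(t)}N\sum_{i\le l}\frac{\sin^2\theta_i}{t-a_i}.
$$

At $t=t_l$ we have $|\mathsf T_N(t_l)|=1$, and $0<a_i-t_l\le(l-i+\frac12)\pi/N$ for $i\le l$. The modulus of the limit is thus at least

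$$
\frac1\pi\sum_{i\le l}\frac{\sin^2\theta_i}{l-i+1/2}.
$$

For $\delta N/4\le l\le(1-\delta/4)N$ and large $N$, this exceeds $c_\delta\log N$ with $c_\delta>0$. Choose first $N$ large and then $\beta$ small.

Finally, the map $W_N\to L^2(\sigma)$ is injective by the description above. The projections therefore depend continuously on the positions of the points, and a small displacement makes the first coordinates distinct. ∎

Now let $\rho$ be finitely supported, let $f$ be a function on its support, and let $x^0$ be an atom. To **split** $x^0$ with parameters $\varepsilon,\eta>0$, we distribute its mass according to $\sigma$ over the points

$$
x^0+(\varepsilon z_1,\varepsilon^{K+1/N}z_2),\qquad z\in\Sigma,
$$

and give $f$ the value $f(x^0)+\eta u(z)$ there.

**Lemma 5.3.** Fix $\eta>0$, $R\ge1$ and $1\le l\le N$. Let $\varepsilon\to0$ with $\lambda\varepsilon^{-2\tau_l}\in[1/R,R]$. For the split law and function, the values of $A_\lambda f$, $A_\lambda^cf$ and $S_\lambda f$ at the new atom labelled $z$ converge to $f(x^0)+\eta P_lu(z)$, uniformly in such $\lambda$. For small $\varepsilon$, no such $\lambda$ is an eigenvalue of $C_X$.

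**Proof.** Through the labels, the spaces $L^2$ of the split laws are one fixed finite-dimensional space. Let $\mathcal W$ be the subspace of functions that are arbitrary on the other atoms and belong to $W_l$ on the new ones.

First, every element of $\mathcal W$ is a limit of restrictions of functions $g_\varepsilon\in\mathcal H$ with $\lambda\|g_\varepsilon\|^2_{\mathcal H}\to0$. For $z^\alpha\in W_l$, choose $g\in\mathcal H$ that vanishes at the other atoms and whose Taylor polynomial of order $n_0+1$ at $x^0$ is $(x-x^0)^\alpha$. Then $g_\varepsilon=\varepsilon^{-|\alpha|_*}g$ works, because $|\alpha|_*<\tau_l$. The indicator of another atom is approximated by a fixed function.

Second, suppose that $\lambda\|g_\varepsilon\|_{\mathcal H}^2$ stays bounded. Then the derivatives of $g_\varepsilon$ are $O(\varepsilon^{-\tau_l})$. Expand $g_\varepsilon$ to order $n_0+1$ at $x^0$. On the new atoms, the remainder and all terms with $|\alpha|_*>\tau_l$ tend to zero. Thus the distance from $g_\varepsilon$ to $\mathcal W$ tends to zero.

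These two facts imply that $A_\lambda$ converges to the orthogonal projection onto $\mathcal W$. So does $A^c_\lambda$, since $\mathcal W$ contains the constants. The eigenvalues of $A_\lambda^c$ therefore tend to $0$ or $1$. Now $S_\lambda$ is the spectral projection of $A^c_\lambda$ for $(\frac12,1]$, so it has the same limit. If $\lambda$ were an eigenvalue of $C_X$, then $\frac12$ would be an eigenvalue of $A^c_\lambda$. ∎

**Proof of Theorem 5.1.** Start with one atom at the origin, $f=\frac12$ and $\gamma=0$. We perform an infinite sequence of splittings, grouped into stages $q=1,2,\dots$.

*The stages.* In stage $q$ put $\eta=2^{-q-2}$. Use Lemma 5.2 with $K=q$, $M=(q+2)/\eta$ and $\delta=2^{-q}$. At the start of the stage all atoms are *active*. In one round we split every active atom, one after another. New atoms labelled by $\Sigma_0$ become inactive for the rest of the stage, and the other new atoms are active. Each round multiplies the active mass by $1-\sigma(\Sigma_0)$. The stage ends when this mass is at most $2^{-q}$.

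Along any line of descent, $f$ changes at most once in stage $q$, and by at most $2^{-q-2}$. Hence $f$ stays in $[\frac14,\frac34]$.

Call an inactive atom *marked* if its label satisfies $\max_l|P_lu(z)|>M$. The marked atoms of stage $q$ have total mass at least $1-2^{1-q}$. By Lemma 5.3, if $\varepsilon$ is small enough, each newly marked atom $x$ has some $\lambda_x\le q^{-2}$, not an eigenvalue of $C_X$, such that

$$
|S_{\lambda_x}f(x)|>q,\qquad|A_\lambda f(x)|>q,\qquad|A^c_\lambda f(x)|>q\quad\text{for all }\lambda\in[\lambda_x/q,\,q\lambda_x].
\tag{5.1}
$$

*Persistence.* The quantities in (5.1) depend continuously on the point of evaluation and on the moments

$$
\mathbb E f(X),\qquad\mathbb E\varphi(X),\qquad\mathbb E[f(X)\varphi(X)],\qquad\mathbb E[\varphi(X)\otimes\varphi(X)].
$$

For $S_{\lambda_x}$ this uses that $\lambda_x$ is not an eigenvalue. Since $\int u\,\mathrm d\sigma=0$, the change in these moments caused by a splitting tends to zero with $\varepsilon$.

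At each splitting only finitely many conditions (5.1) have been imposed. We can therefore choose the successive $\varepsilon$ so small that every such condition remains valid for the limit law, at all limit points descending from the marked atom. We also require that the descendants of distinct atoms stay in disjoint closed balls with radii tending to zero.

The laws then converge to a law $\rho$, and a point of its support determines its line of descent. The limit $f$ is a uniform limit of locally constant functions on $\operatorname{supp}\rho$. This proves (ii).

*The curve.* Suppose that the current atoms lie on the graph of $\gamma$, and that $\gamma$ is constant near their first coordinates. Choose $\vartheta\in C_c^\infty(\mathbb R)$ equal to $z_2$ near $z_1$, for each $z\in\Sigma$. When splitting $x^0$, add to $\gamma$ the function

$$
x_1\longmapsto\varepsilon^{K+1/N}\vartheta\big((x_1-x_1^0)/\varepsilon\big).
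$$

For small $\varepsilon$ this preserves both properties. The added function has $C^q$ norm $O(\varepsilon^{1/N})$, which we make smaller than $2^{-i}$ at the $i$th splitting. We also keep all supports in $[-1,1]$. The limit $\gamma$ is then in $C_c^\infty$, and (i) holds.

*Divergence.* By the Borel–Cantelli lemma, $\rho$-almost every point descends from a marked atom in every sufficiently late stage. The intervals in (5.1) tend to zero, and the ratio of their endpoints is $q^2$. Any sequence $t_J$ as in (iii) therefore meets all but finitely many of them. Finally, choose $g\in\mathcal G$ with $g(0)=0$ and $g(1)=1$. Then $f_g=f$, and (iii) follows from (2.1) and (5.1). ∎

**Remark 5.4.** Take $\operatorname{supp}\rho$ as the input space. The kernel is then characteristic, and the standing assumptions of Klebanov, Schuster and Sullivan (2020) hold. The almost-everywhere assertion of their Theorem 4.4 is thus false, even with the eigenvalues in decreasing order. Their mean-square assertion is unaffected. Under the hypotheses of our Theorem 4.4, the almost-everywhere assertion holds along the ranks $n(\lambda_j)$.

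## 6 Empirical Estimates

Let $(X_i,Y_i)_{i\in\mathbb N}$ be independent copies of $(X,Y)$. Let $\widehat\mu_{J,\lambda}$ and ${}^u\widehat\mu_{J,\lambda}$ be given by (1.1) for the empirical law of the first $J$ pairs. In this section $\psi$ is bounded, and $\epsilon_J\in(0,1]$ is a deterministic sequence with

$$
J\epsilon_J^2/\log J\to\infty.
$$

Up to the logarithm, this is the range of regularisation parameters in the mean-square theorem of Park and Muandet (2020). The next estimate is a standard concentration argument and needs no assumption on $\rho$.

**Proposition 6.1.** Almost surely,

$$
\sup_{\epsilon_J\le\lambda\le1}\ \sup_x\|\widehat\mu_{J,\lambda}(x)-\mu_\lambda(x)\|_{\mathcal G}\to0.
$$

The same holds in the uncentred case.

**Proof.** Constants here depend on the bounds for $k$ and $\psi$. Let $M=C_{YX}(C_X+\lambda)^{-1}$, let $\widehat M$ be its empirical version, and put $\zeta=\psi(Y)-\mu_\lambda(X)$. Comparing the ridge solution with the zero function gives

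$$
\mathbb E\|\zeta\|_{\mathcal G}^2+\lambda\|M\|_{\mathrm{HS}}^2\le C,
$$

and hence $\|\zeta\|_{\mathcal G}\le C\lambda^{-1/2}$. The normal equations give $\mathbb E\zeta=0$ and $\mathbb E[\zeta\otimes\varphi(X)]=\lambda M$. Writing $\widehat{\mathbb E}$ for the sample mean, we have

$$
(\widehat M-M)(\widehat C_X+\lambda)=(\widehat{\mathbb E}-\mathbb E)[\zeta\otimes\varphi(X)]-\widehat{\mathbb E}\zeta\otimes\widehat\mu_X,
$$

$$
\widehat\mu_{J,\lambda}(x)-\mu_\lambda(x)=\widehat{\mathbb E}\zeta+(\widehat M-M)(\varphi(x)-\widehat\mu_X).
$$

In the uncentred case, the same identities hold with all terms involving $\widehat{\mathbb E}\zeta$ or $\widehat\mu_X$ deleted.

We use Bernstein's inequality in Hilbert space (Pinelis, 1994). It states that the mean of $J$ independent, identically distributed centred vectors, with norm at most $b$ and second moment at most $v$, has norm at most $C(\sqrt{vt/J}+bt/J)$ with probability at least $1-2e^{-t}$. Taking $t=4\log J$ gives

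$$
\sup_x\|\widehat\mu_{J,\lambda}(x)-\mu_\lambda(x)\|_{\mathcal G}\le\frac C\lambda\Big(\sqrt{\frac{\log J}J}+\frac{\log J}{J\sqrt\lambda}\Big)
$$

with probability at least $1-4J^{-4}$. The right-hand side tends to zero uniformly for $\lambda\ge\epsilon_J$.

Apply this on a grid of mesh $J^{-2}$ in $[\epsilon_J,1]$, and use the Borel–Cantelli lemma. Between grid points, both formulas are Lipschitz in $\lambda$, uniformly in $x$, with constant $C\epsilon_J^{-2}=o(J)$. ∎

**Theorem 6.2 (Empirical CME).**

(i) Under the assumptions of Theorem 4.4, there is a deterministic set of full $\rho$-measure with the following property. Let $\widehat\lambda_J\ge\epsilon_J$ be any regularisation parameters, possibly depending on the data, with $\widehat\lambda_J\to0$ almost surely. Then, almost surely, for every $x$ in that set,

$$
\widehat\mu_{J,\widehat\lambda_J}(x)\to\mu_{Y|X=x}\qquad\text{and}\qquad{}^u\widehat\mu_{J,\widehat\lambda_J}(x)\to\mu_{Y|X=x}.
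$$

(ii) Take the kernel and the law of Theorem 5.1, and let $\lambda=J^{-a}$ with $0<a<\frac12$. Then, almost surely, both estimators are unbounded in $J$ at $\rho$-almost every $x$.

**Proof.** Combine Proposition 6.1 with Theorem 4.4 for (i), and with Theorem 5.1 for (ii). ∎

## 7 Closing Remarks

Being characteristic or universal is enough for a kernel to condition correctly in mean square, but not at almost every observation. Sobolev kernels do condition correctly at almost every observation in the settings of Theorem 4.4, with no regularity of the conditional law. The centred and uncentred formulas behave alike in both the positive and the negative results.

Two main questions remain. The first is whether Theorem 4.2 holds for every law in dimension $d\ge2$. When $\rho$ concentrates near an algebraic hypersurface, different polynomial directions are determined by the data at very different scales. The local problems then no longer have bounded rank, and Proposition 4.1 does not apply directly. The second is whether the Gaussian kernel can also fail for a law with a density, since the law in Theorem 5.1 is singular.

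## A Technical Results

**Lemma A.1.** Let $\mathcal H$ be dense in $L^2(\rho)$. Suppose that a Borel set $G$ satisfies

$$
\Big\|\mathbf 1_G\sup_{j\ge j_0}|A_{\lambda_j}f|\Big\|\le C_0\|f\|\qquad\text{for all }f\in L^2(\rho).
$$

Then, with an absolute constant $C$,

$$
\int_G\sup_{\lambda\le\lambda_{j_0}}\big(\|\mu_\lambda\|^2_{\mathcal G}+\|{}^u\mu_\lambda\|^2_{\mathcal G}\big)\,\mathrm d\rho\le C(1+C_0)^2\,\mathbb E\|\psi(Y)\|^2_{\mathcal G},
$$

and (4.9) holds for $\rho$-a.e. $x\in G$.

**Proof.** *Step 1: centring.* Write $A_j=A_{\lambda_j}$, $r_j=(I-A_j)1$ and $\omega_j=\langle r_j,1\rangle$. By density, $r_j\to0$ in $L^2(\rho)$ and $\omega_j$ decreases strictly to zero. Minimising over the intercept gives

$$
A^c_{\lambda_j}f=A_jf+b_jr_j,\qquad b_j=\langle f,r_j\rangle/\omega_j.
$$

For $i\ge j$ we have $r_i=(I-A_i)r_j+(I-A_i)A_j1$. Apply the hypothesis to the first term, and sum (2.3) over $i$ for the second. With (2.2), this gives

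$$
\Big\|\mathbf 1_G\sup_{i\ge j}|r_i|\Big\|^2\le C_1\omega_j,\qquad C_1=C(1+C_0)^2.
\tag{A.1}
$$

Define a function $\alpha$ on $(0,\omega_{j_0}]$ by

$$
\alpha=\frac{\langle f,r_i-r_{i+1}\rangle}{\omega_i-\omega_{i+1}}\qquad\text{on }(\omega_{i+1},\omega_i],
$$

and extend it by zero. The Cauchy–Schwarz inequality for the positive operators $A_{i+1}-A_i$ gives $\int\alpha^2\le\|f\|^2$. Also $b_j=\omega_j^{-1}\int_0^{\omega_j}\alpha$.

Let $F(t)$ be the mean over $(0,t)$ of the decreasing rearrangement of $|\alpha|$. Then $F$ is nonincreasing and $|b_j|\le F(\omega_j)$. Hardy's inequality gives $\int F^2\le4\|f\|^2$.

For disjoint sets $E_j\subseteq G$, put $s_j=\int_{E_j}r_j^2\,\mathrm d\rho$. By (A.1), $\sum_{\omega_j\le t}s_j\le C_1t$ for every $t>0$. Hence

$$
\sum_js_jb_j^2\le C_1\int F^2\le4C_1\|f\|^2.
$$

So the hypothesis also holds for $A^c$, with constant $C(1+C_0)$.

*Step 2: intermediate parameters.* Let $O_j(x)$ be the oscillation of $\lambda\mapsto A_\lambda f(x)$ on $[\lambda_{j+1},\lambda_j]$. By the Cauchy–Schwarz inequality and the spectral theorem,

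$$
\sum_j\|O_j\|^2\le\int_0^\infty\|\lambda\,\partial_\lambda A_\lambda f\|^2\,\frac{\mathrm d\lambda}\lambda\le\|f\|^2\sup_{t>0}\int_0^\infty\frac{\lambda t^2}{(t+\lambda)^4}\,\mathrm d\lambda=\frac{\|f\|^2}6.
$$

The same holds for $A^c$. This extends both maximal inequalities to all $\lambda\le\lambda_{j_0}$. Summing their squares over an orthonormal basis of $\mathcal G$ gives the stated bound, by (2.1).

*Step 3: convergence.* For $f\in\mathcal H$, (2.3) gives $\sum_j\|f-A_jf\|^2<\infty$. Together with Step 2, this shows that $A_\lambda f\to f$ almost everywhere, and likewise for $A^c_\lambda$.

Finite sums of functions $h(\cdot)g$, with $h\in\mathcal H$ and $g\in\mathcal G$, are dense in $L^2(\rho;\mathcal G)$. Approximate $x\mapsto\mu_{Y|X=x}$ by such a sum and apply the maximal inequality to the difference. This proves the first two limits in (4.9).

Finally, $\sum_j|\mathbf 1_{t>\lambda_j}-t/(t+\lambda_j)|^2$ is bounded uniformly in $t\ge0$. Therefore

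$$
\sum_j\int\|\mu^{(n(\lambda_j))}-\mu_{\lambda_j}\|^2_{\mathcal G}\,\mathrm d\rho<\infty,
$$

which proves the third limit. ∎

In the next two lemmas, $d=1$ and all constants depend only on $m$.

**Lemma A.2.** Suppose that the interior of a compact interval $I$ contains no $\lambda$-heavy interval. Let $g\in H^m(I)$, and let $g,\dots,g^{(m-1)}$ vanish at both endpoints. Then

$$
\int_Ig^2\,\mathrm d\rho\le C\lambda\int_I|g^{(m)}|^2\,\mathrm dx.
$$

**Proof.** Take $I=[0,\ell]$. By symmetry it suffices to integrate over $(0,\ell/2]$. Put $x_i=2^{-i}\ell$ for $i\ge1$, and $\Psi(x)=\int_0^x|g^{(m)}|$.

Each quarter of $[x_i/2,x_i]$ has the form $\frac14D$, where $D\subset(0,\ell)$ and $|D|=x_i/2$. Since $D$ is not heavy, $\rho([x_i/2,x_i])\le C\lambda x_i^{1-2m}$. On the same interval, Taylor's formula gives $|g|\le x_i^{m-1}\Psi(x_i)$. Hence, by Hardy's inequality,

$$
\int_{(0,\ell/2]}g^2\,\mathrm d\rho\le C\lambda\sum_i\frac{\Psi(x_i)^2}{x_i}\le C\lambda\int_0^\ell\frac{\Psi(x)^2}{x^2}\,\mathrm dx\le C\lambda\int_I|g^{(m)}|^2\,\mathrm dx.\qquad∎
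$$

**Lemma A.3.** Let $I_0\subset I$ be bounded intervals. Suppose that, on each side of $I_0$, the closure of $I$ contains $m$ intervals that are $\lambda$-heavy and have disjoint interiors. Let $h\in H^m(I)$ satisfy $\|h\|_I\le\varepsilon$ and

$$
\Big|\int hv\,\mathrm d\rho\Big|\le\lambda\varepsilon\|v\|_I\qquad\text{for all }v\in H_0^m(I).
\tag{A.2}
$$

Then $\int_{I_0}h^2\,\mathrm d\rho\le C\lambda\varepsilon^2$.

**Proof.** We first show that each of the heavy intervals $D$ contains a point $y\in\frac12D$ with

$$
|h(y)|\le C\varepsilon|D|^{m-1/2}.
\tag{A.3}
$$

If $|D|\ge1$, this follows from $\int_Ih^2\,\mathrm dx\le\varepsilon^2$. If $h$ has a zero in $\frac12D$, it is trivial. Otherwise $h$ has constant sign on $\frac12D$. Test (A.2) with a nonnegative bump $v$ that is supported in $\frac12D$, equals $1$ on $\frac14D$, and has $\|v\|_I\le C|D|^{1/2-m}$. This gives

$$
\rho(\tfrac14D)\min_{\frac12D}|h|\le C\lambda\varepsilon|D|^{1/2-m},
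$$

and (A.3) follows because $\rho(\frac14D)\ge\lambda|D|^{1-2m}$.

Let $D_1,\dots,D_m$ be the heavy intervals on one side of $I_0$, with points $y_1,\dots,y_m$ as in (A.3). Let $\Theta$ be their convex hull and put $\tau=|\Theta|$. For $l\ne i$ we have $|y_i-y_l|\ge|D_i|/4$. For $0\le a<m$, the divided difference of order $a$ therefore satisfies

$$
|h[y_1,\dots,y_{a+1}]|\le C\varepsilon\sum_i|D_i|^{m-1/2-a}\le C\varepsilon\tau^{m-1/2-a}.
$$

By the mean value theorem for divided differences, $h^{(a)}$ obeys such a bound at some point of $\Theta$. We also have $\int_\Theta|h^{(m)}|\,\mathrm dx\le\varepsilon\tau^{1/2}$. Integrating successively from $a=m-1$ down to $a=0$ gives

$$
\sup_\Theta|h^{(a)}|\le C\varepsilon\tau^{m-1/2-a},\qquad0\le a<m.
\tag{A.4}
$$

Choose a smooth $\chi\colon\mathbb R\to[0,1]$ that equals $1$ between the two hulls and $0$ beyond them, with $|\chi^{(a)}|\le C\tau^{-a}$ on each hull for $a\le m$. Then $\chi h\in H_0^m(I)$. By Leibniz's rule and (A.4), $\|\chi h\|_I\le C\varepsilon$. Testing (A.2) with $v=\chi h$ gives

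$$
\int_{I_0}h^2\,\mathrm d\rho\le\int\chi h^2\,\mathrm d\rho\le C\lambda\varepsilon^2.\qquad∎
$$
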